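\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\cB{\mathcal B}
\def\md{\,\mathrm d}
\def\one{\mathbf 1}
\def\e{\varepsilon}
\def\es{\varnothing}
\def\bk{\mathbf k}
\def\uh{\underline h}
\def\vt{\vartheta}
\def\wt{\widetilde}

\title{Poisson--Laguerre tessellations are determined by their linear intercepts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60D05, 62M30; Secondary 60G55, 62G05}
\keywords{Poisson--Laguerre tessellations, stereology, linear intercepts, identifiability, minimum distance estimation}

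\begin{document}

\begin{abstract}
We consider a stationary Poisson--Laguerre tessellation in dimension $d\ge2$ that is observed only through the points where a single line crosses cell boundaries. We prove that the law of these points determines the mark measure up to translation whenever the marks are bounded from below. No smoothness, moment or growth condition is needed, and uniqueness holds even against competing mark measures with heavy lower tails. We also prove that the inverse map is continuous, construct a strongly consistent nonparametric estimator from one line, and obtain asymptotically normal estimators for almost all parameters of finite mixture models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Laguerre tessellations are standard models for foams and polycrystals. In the Poisson--Laguerre model \cite{LZ,GW}, the generators form a Poisson process that is stationary in space, and the only parameter is the intensity measure $\F$ of their marks. A material specimen does not display its generators, and usually it does not display its three-dimensional cells either. One of the oldest measurements, the linear intercept method \cite{ASTM}, consists in drawing a line across a micrograph and recording where it crosses grain boundaries. This article asks whether such data determine $\F$.

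Nonparametric inference for $\F$ was initiated by van der Jagt, Jongbloed and Vittorietti \cite{JJV}, who work with locally finite measures on $(0,\infty)$ and also treat hyperplane sections. Bhattacharjee, Gusakova and Hirsch \cite{BGH} proved functional central limit theorems for empirical processes associated with this approach. Both papers take the generators of the visible cells as data. In dimension $d\ge2$, the cells determine these generators up to $d+2$ parameters, which is the basis of the inversion procedure in \cite{JJV2}. On a line, no such reconstruction is possible. Given boundary points $\xi_i$, \emph{every} increasing sequence of locations $v_i$ reproduces them, by choosing marks with
\[
h_{i+1}-h_i=(v_{i+1}-v_i)(2\xi_i-v_i-v_{i+1}).
\]
Each observed cell thus comes with a new unobserved parameter.

Nevertheless, one line is enough. For every locally finite mark measure whose support is bounded from below, and hence for the whole model of \cite{JJV}, we obtain the following results.
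\begin{enumerate}
\item In Theorem~\ref{thm:uniq}, we prove that the law of the intercepts determines $\F$ up to a translation, which never affects the cells.
\item In Theorem~\ref{thm:stab}, we prove that $\F$ depends continuously on this law, without any a priori compactness assumption.
\item In Theorems~\ref{thm:cons} and~\ref{thm:clt}, we construct a strongly consistent estimator of $\F$ from a segment of length $n$, and estimators with Gaussian fluctuations of order $n^{-1/2}$ for almost all parameters of a finite mixture model.
\end{enumerate}
The case of two mark measures that are both unbounded from below is not settled here; see Remark~\ref{rem:open}.

The closest earlier results concern the forward problem. Chord length and linear contact distributions were computed in \cite{Gil,MS} for Poisson--Voronoi tessellations and in \cite{LZ} for Poisson--Laguerre tessellations. By \cite{GKT,GW}, a flat section is again a Poisson--Laguerre tessellation, and its mark density is a fractional integral of $\F$. Inverting that integral recovers $\F$ from the intensity of the \emph{generators} of the section, which on a line are not observed. We are not aware of an earlier uniqueness result or consistent nonparametric estimator based on intercepts.

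The intercepts form a hidden Markov chain with a two-dimensional hidden state. Markov descriptions of this type are familiar from random convex hulls \cite{Gro}, and the same lower envelope of parabolas appears in Burgers turbulence \cite{Val}. The difficulty is that no observable event reveals the hidden state. We overcome it by conditioning on a long run of very short intercepts. The generators of such a run lie close to one empty paraboloid, and we show that the two outermost ones are forced to the bottom of the support of $\F$. The two intercepts adjacent to the run then have lengths close to $R+S^+$ and $R+S^-$. Here $R$ is unknown, while $S^+$ and $S^-$ are independent and have a distribution that determines $\F$ explicitly. An exponential tilt eliminates $R$, in the spirit of Kotlarski's lemma \cite{Kot}. To avoid regularity assumptions, we choose the length of the run as the index of a maximal term, a device borrowed from Wiman--Valiron theory \cite{Hay}.

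Section~\ref{sec:mod} contains the model and the main theorems, and Section~\ref{sec:pre} describes the hidden chain. Runs of short intercepts are analyzed in Section~\ref{sec:runs}. Sections~\ref{sec:uniq}, \ref{sec:stab} and~\ref{sec:est} treat uniqueness, stability and estimation. Two technical lemmas are proved in the appendices.

\section{Model definition and main results}
\label{sec:mod}

We assume $d\ge2$ throughout. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$, and $\kappa_d$ is the volume of the unit ball in $\R^d$. Constants $c,C\in(0,\infty)$ may change from line to line.

\subsection{Geometric framework}
For a generator $x=(v,h)\in\R^d\times\R$ and $u\in\R^d$, put $L(x,u):=\|v-u\|^2+h$. In a given configuration, $x$ \emph{owns} $u$ if it minimizes $L(\cdot,u)$. The points owned by $x$ form its Laguerre cell, which is closed and convex.

We identify $\R$ with the first coordinate axis. A point $u\in\R$ is a \emph{breakpoint} if no neighborhood of $u$ in $\R$ is owned by a single generator. The closed set of breakpoints is denoted by $\Xi$, and its gaps are the \emph{intercepts}.

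\subsection{Poisson input}
The generators form a Poisson process with intensity $\mathrm dv\,\F(\mathrm dh)$, where $\F$ is a Borel measure on $\R$ that need not be finite. The expected number of generators with $L(x,u)<t$ is
\[
\Q(t):=\kappa_d\int(t-h)_+^{d/2}\,\F(\mathrm dh)\in[0,\infty].
\]

\begin{definition}
The measure $\F$ is \emph{admissible} if there is $b\in(-\infty,\infty]$ such that $\F$ is concentrated on $(-\infty,b)$, the function $\Q$ is finite on $(-\infty,b)$, and $\Q(t)\to\infty$ as $t\uparrow b$. It is \emph{regular} if it is nonzero, finite on bounded sets, and $h_*:=\inf\operatorname{supp}\F>-\infty$.
\end{definition}

Regular measures are admissible with $b=\infty$. The admissible class also contains all probability measures with $\int h_-^{d/2}\,\F(\mathrm dh)<\infty$, which is the setting of \cite{BGH}, as well as the Gaussian and $\beta'$ models discussed in \cite{GW}. We allow $b<\infty$ because such measures arise as limits in Section~\ref{sec:stab}; we never need their diagrams to be locally finite.

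For admissible $\F$, the function $\Q$ is nondecreasing, convex, continuous as a map into $[0,\infty]$, and tends to $0$ at $-\infty$. Exactly one translate of $\F$ satisfies $\Q(0)=1$, and we call it \emph{normalized}. All translates of $\F$ produce the same law of $\Xi$.

\subsection{Empirical functionals}
Let $\cB=\{B_1,B_2,\dots\}$ be the family of finite unions of compact intervals in $[0,\infty)$ with distinct rational endpoints. Since $\Xi$ is stationary, its law is determined by the avoidance probabilities
\[
V_\F(B):=\P(\Xi\cap B=\es),\qquad B\in\cB.
\]
From the observation $\Xi\cap[0,n]$, we compute
\[
\hat V_n(B):=\frac1n\,\#\big\{j\in\{0,\dots,n-1\}:\ j+B\subseteq[0,n],\ \Xi\cap(j+B)=\es\big\}.
\]
Put $\operatorname{dist}(V,V'):=\sum_i2^{-i}|V(B_i)-V'(B_i)|$. Enumerate the normalized translates of all nonzero finitely supported measures with rational atoms and masses. The estimator $\hat\F_n$ is the first measure $\mathbb G$ in this list for which $\operatorname{dist}(V_{\mathbb G},\hat V_n)$ is within $1/n$ of its infimum over the list.

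\subsection{Main results}
We begin with uniqueness. Objects belonging to a second model carry a tilde.

\begin{theorem}[Uniqueness]
\label{thm:uniq}
Let $\F$ be regular in dimension $d\ge2$, and let $\wt\F$ be admissible in dimension $\wt d\ge2$. Then $\Xi$ and $\wt\Xi$ have the same law if and only if $\wt\Q=\Q(\,\cdot+z)$ for some $z\in\R$. For $\wt d=d$, this holds if and only if $\wt\F$ is a translate of $\F$.
\end{theorem}

In the remaining results, the dimension is fixed.

\begin{theorem}[Stability]
\label{thm:stab}
Let $\F$ be regular, let $\F_1,\F_2,\dots$ be admissible, and assume that all these measures are normalized. Then $V_{\F_j}(B)\to V_\F(B)$ for all $B\in\cB$ if and only if $\Q_j\to\Q$ pointwise. In this case, $\F_j((-\infty,z])\to\F((-\infty,z])$ whenever $\F(\{z\})=0$.
\end{theorem}

\begin{theorem}[Strong consistency]
\label{thm:cons}
Let $\F$ be regular and normalized. Then, almost surely, $\hat\F_n((-\infty,z])\to\F((-\infty,z])$ for all $z$ with $\F(\{z\})=0$.
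\end{theorem}

The last theorem covers, for instance, histogram models and marks with finitely many known values.

\begin{theorem}[Asymptotic normality in mixture models]
\label{thm:clt}
Let $\F_\vt=\sum_{i=1}^p\vt_i\F^{(i)}$ with linearly independent regular measures $\F^{(i)}$, and let $\Theta\subset(0,\infty)^p$ be compact. There are estimators $\hat\vt_n$ based on $\Xi\cap[0,n]$ and a Lebesgue null set $\mathcal N$ with the following property. For every $\vt\in\operatorname{int}\Theta\setminus\mathcal N$, the vector $\sqrt n(\hat\vt_n-\vt)$ converges in law under $\F_\vt$ to a centered Gaussian vector.
\end{theorem}

\begin{remark}[Consequences]
Every flat section of positive dimension contains a line, so it determines a regular $\F$ from its cell boundaries alone. Taking for $\F$ a point mass shows that a Poisson--Laguerre tessellation with the intercepts of a Poisson--Voronoi tessellation of the same dimension is itself Poisson--Voronoi.
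\end{remark}

\begin{remark}[Scope]
\label{rem:open}
Theorem~\ref{thm:uniq} requires one of the two measures to be regular. It shows that the intercepts reveal whether the marks are regular, but it does not separate two measures that are both unbounded from below. We also do not obtain a rate in Theorem~\ref{thm:cons}.
\end{remark}

\section{Preliminary results}
\label{sec:pre}

In this section, $\F$ is admissible and $h_*=\inf\operatorname{supp}\F\in[-\infty,b)$.

\subsection{Reduction to the line}
As in \cite{GKT,GW}, the map $(v,h)\mapsto(v_1,h+v_2^2+\dots+v_d^2)$ preserves $L(x,u)$ for $u\in\R$. The minimal value $M(u):=\inf_xL(x,u)$ satisfies $\P(M(u)>t)=e^{-\Q(t)}$, so image points with mark at least $b$ can be discarded. From now on, \emph{generator} means one of the remaining image points. They form a Poisson process on $\R\times(-\infty,b)$ with intensity $\mathrm dv\,f(h)\md h$, where
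\[
f(t):=\frac{(d-1)\kappa_{d-1}}2\int_{(-\infty,t)}(t-h)^{(d-3)/2}\,\F(\mathrm dh),\qquad t<b.
\]
We put $f=0$ on $[b,\infty)$. Note that $f>0$ on $(h_*,b)$. With $m(t):=\int_{-\infty}^tf(h)\md h$,
\begin{equation}
\label{eq:Q}
\Q(t)=2\int(t-h)_+^{1/2}f(h)\md h=\int_\R m(t-y^2)\md y.
\end{equation}
If $h_*>-\infty$, then $\Q$ determines both $f$ and $\F$. Indeed, for each of them, either $\Q$ or $\Q*t_+^{-1/2}$ is a multiple of an iterated integral of it.

For $t<b$, let $\nu_t(\mathrm dy):=f(t-y^2)\md y$. This measure is symmetric and has no atoms. In polar coordinates,
\[
\int g\md\nu_t=\frac12\int_{(-\infty,t)}(t-h)^{d/2-1}\int_{S^{d-1}}g\big(\sqrt{t-h}\,\omega_1\big)\,\mathcal H^{d-1}(\mathrm d\omega)\,\F(\mathrm dh).
\]
Hence its total mass is the left derivative $\Q'(t)$. Since $d\ge2$ and $\sqrt{t-h}-\sqrt{s-h}\le\sqrt{t-s}$, the same formula gives, for $s\le t<b$ and continuous $g\ge0$,
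\begin{equation}
\label{eq:couple}
\int g\md\nu_s\le\int\sup_{|y'-y|\le\sqrt{t-s}}g(y')\,\nu_t(\mathrm dy).
\end{equation}

Every fixed point of $\R$ almost surely has a unique owner. By convexity of cells, a fixed compact interval avoids $\Xi$ if and only if its endpoints have the same owner, up to a null event.

\subsection{The hidden chain}
Put $\xi_0:=0$, let $\xi_1<\xi_2<\cdots$ be the successive breakpoints to the right of $0$, and let $X_j^+:=\xi_j-\xi_{j-1}$. If $(v_j,h_j)$ owns $(\xi_j,\xi_{j+1})$, we define the \emph{state}
\[
\sigma_j^+:=\big(M(\xi_j),\,\xi_j-v_j\big).
\]
A state $\sigma=(\tau,y)$ has \emph{height} $\tau$, \emph{offset} $y$, and mark $h=\tau-y^2$. The variables $X_j^-$ and $\sigma_j^-$ are defined in the same way after reflecting the line at $0$. In particular, $\sigma_0^-$ arises from $\sigma_0^+$ by changing the sign of the offset.

The generators with $v'>0$ that beat $(0,h)$ at the point $s$ have total intensity
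\[
\Phi(h,s):=\int_{-\infty}^sm(h+s^2-w^2)\md w .
\]
This set of generators grows with $s$, so $\Phi(h,\cdot)$ is nondecreasing. By \eqref{eq:Q}, we have $\Phi(h,s)+\Phi(h,-s)=\Q(h+s^2)$. Therefore,
\begin{equation}
\label{eq:Phi}
0\le\Phi(h,-s)\le\Q(h)/2,\qquad \Phi(h,s)=\Q(h+s^2)-\Phi(h,-s),\qquad s\ge0.
\end{equation}
The \emph{floor} of a state is $\uh(\sigma):=h+y_+^2=\tau-y_-^2$. It is the minimum of the current parabola over the half-line ahead. By \eqref{eq:Phi},
\begin{equation}
\label{eq:floor}
h\le\uh(\sigma),\qquad 0\le\Phi(h,y)\le\Q(\uh(\sigma)).
\end{equation}

\begin{lemma}[Markov structure]
\label{lem:markov}
\leavevmode
\begin{enumerate}
\item[(i)] The state $\sigma_0^+$ has density $\pi(\tau,y):=e^{-\Q(\tau)}f(\tau-y^2)$.
\item[(ii)] Given $\sigma_0^+$, the sequences $(X_j^\pm,\sigma_j^\pm)_{j\ge1}$ are independent Markov chains with the same kernel. Let $\P_\sigma$ be the law of such a chain $(X_j,\sigma_j)$ started from $\sigma=(\tau,y)$, and put $h=\tau-y^2$ and $S:=y+X_1$. Then $\sigma_1=(h+S^2,Y)$, where $(S,Y)$ has density
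\begin{equation}
\label{eq:kernel}
e^{\Phi(h,y)-\Phi(h,s)}\,2(s-y')_+\,f(h+s^2-y'^2),\qquad s>y,\ y'\in\R.
\end{equation}
Moreover, $\P_\sigma(S>s)=\exp\big(-(\Phi(h,s)-\Phi(h,y))_+\big)$ for all $s\in\R$.
\item[(iii)] The probability $\P_{(\tau,y)}(X_1>\ell)$ is nonincreasing in $y$. If $\F$ is regular, $\tau>h_*$ and $y>0$, then $\P_{(\tau,-y)}(X_1>1)>\P_{(\tau,y)}(X_1>1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Mecke formula \cite{LP}, the owner $x_0=(v,h)$ of $0$ has the law described in (i). Given $x_0$, the other generators form a Poisson process outside $\{x':L(x',0)<\tau\}$. Only generators with $v'>v$ can overtake $x_0$ on the right, and only those with $v'<v$ can do so on the left. This gives the conditional independence.

A generator $(v',h')$ with $v'>v$ ties with $x_0$ at a unique point $v+s$. Put $y':=v+s-v'<s$. Then $h'=h+s^2-y'^2$ and $\mathrm dv'\md h'=2(s-y')\md s\md y'$. The next owner $x_1$ is the generator with the smallest value $s>y$. The generators with parameter in $(y,s]$ have intensity $\Phi(h,s)-\Phi(h,y)$, which by \eqref{eq:Phi} diverges as $s\uparrow\sqrt{b-h}$. Hence $x_1$ exists, the new height is less than $b$, and \eqref{eq:kernel} follows. Given $x_0$ and $x_1$, the generators to the right of $x_1$ form a Poisson process outside $\{x':L(x',\xi_1)<M(\xi_1)\}$. The argument can thus be repeated, which proves (ii).

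For (iii), note that $-\log\P_{(\tau,y)}(X_1>\ell)$ is the intensity of
\[
\{x':\ L(x',0)\ge\tau,\ L(x',\ell)<\tau+2y\ell+\ell^2\},
\]
and this set grows with $y$. For $\ell=1$ and $y>0$, the point $(0,\tau+y)$ is interior to the difference of the sets for $y$ and $-y$. In the regular case, $f$ is positive near $\tau+y$ and both intensities are finite.
\end{proof}

\subsection{Long intercepts and large heights}
We write $V(\ell):=\P(\Xi\cap[0,\ell]=\es)$.

\begin{lemma}
\label{lem:void}
\leavevmode
\begin{enumerate}
\item[(i)] If $h_*=0$, then $V(\ell)\le2e^{-\Q(\ell^2/4)}$, and $\sqrt M$ is $1$-Lipschitz.
\item[(ii)] For $h_0\in(h_*,b)$ and $\ell\ge1$, we have $V(\ell)\ge m(h_0)\,e^{-2\Q(\ell^2+h_0)}$.
\item[(iii)] For all $t\in\R$, we have $\P\big(\sup_{|u|\le1}M(u)>t+4\big)\le e^{-\Q(t)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the marks are nonnegative, then each $\sqrt{L(x,\cdot)}$ is $1$-Lipschitz. Moreover, a generator owning $[0,\ell]$ forces $M\ge\ell^2/4$ at one of the endpoints. This proves (i). For (ii), apply the Mecke formula to the generators in $[0,1]\times(-\infty,h_0)$ that own both $0$ and $\ell$. For (iii), the generators with $L(x,\cdot)\le t+4$ on $[-1,1]$ have intensity $\int2(\sqrt{(t+4-h)_+}-1)_+f(h)\md h$, which is at least $\Q(t)/2$ by \eqref{eq:Q}.
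\end{proof}

\section{Runs of short intercepts}
\label{sec:runs}

In this section, $\F$ is regular with $h_*=0$, and $a\ge0$ is fixed. We construct observable reweightings under which the hidden generators next to a run have nearly minimal marks. Constants may depend on the models and on $a$, but not on the level $t$ introduced next.

Convexity gives $\Q(t)\ge ct$ for $t\ge1$. Call $t\ge1$ \emph{good} if
\[
t\,\Q'(t)\le\Q(t)^{11/10}.
\]
There are arbitrarily large good levels, because $\int^\infty\Q'\Q^{-11/10}\md t<\infty$ while $\int^\infty\mathrm dt/t=\infty$. This is the usual argument for Borel's growth lemma. All limits in this and the next section are taken as $t\to\infty$ through good levels. Put
\[
q:=\Q(t),\qquad N:=\lceil q^{9/10}\rceil,\qquad \e:=q^{-10},\qquad \theta:=\e\,t^{-1}q^{-1/10}.
\]
Since $t\le Cq$, we have $\theta^N\ge\exp(-q^{19/20})$ for large $t$.

For $\bk=(k^+,k^-)\in\mathbb N_0^2$, write $|\bk|:=k^++k^-$ and define
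\[
E_\bk:=\{X_j^+\le\e\text{ for }j\le k^+,\ X_j^-\le\e\text{ for }j\le k^-\},\qquad
Z_\bk:=\E\big[\one_{E_\bk}\exp\big(aX^+_{k^++1}+aX^-_{k^-+1}\big)\big].
\]
The numbers $Z_\bk$ depend only on the law of $\Xi$. The first input is an upper bound for very long runs, which we prove in Appendix~\ref{apx:runs}.

\begin{lemma}[Probability of a long run]
\label{lem:run}
For large good $t$ and $|\bk|=N$, we have $\P(E_\bk)\le(Cq^{-1/10}\theta)^N+e^{1-q}$.
\end{lemma}

It follows that some run is not too rare, yet is very hard to extend at either end.

\begin{proposition}[Choice of the run]
\label{pr:choice}
For every large good $t$, there is $\bk$ with $|\bk|<N$ such that
\[
Z_\bk\ge\exp(-q^{19/20}),\qquad Z_{\bk+(1,0)}\le\theta Z_\bk,\qquad Z_{\bk+(0,1)}\le\theta Z_\bk.
\]
\end{proposition}

We fix this $\bk=\bk(t)$, abbreviate $X^\pm:=X^\pm_{k^\pm+1}$ and $\sigma^\pm:=\sigma^\pm_{k^\pm}$, and define a probability measure by
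\[
\mathrm d\P^*:=Z_\bk^{-1}\,\one_{E_\bk}\,e^{a(X^++X^-)}\md\P.
\]
The same formula, with the same $\bk$ and $\e$, defines $\P^*$ in every model with the same law of $\Xi$. The law of $\Xi$ under $\P^*$ is then the same in all these models.

\begin{proposition}[The outer floors are minimal]
\label{pr:pin}
Let $\wt\F$ be admissible in dimension $\wt d\ge2$, and assume that $\wt\Xi$ has the same law as $\Xi$. In the model $\wt\F$, both floors $\uh(\sigma^\pm)$ converge to $\wt h_*\in[-\infty,\infty)$ in $\P^*$-probability.
\end{proposition}

\subsection{Proof of Proposition~\ref{pr:choice}}
Let $D$ be the distance from the last breakpoint before $-1$ to the first breakpoint after $1$. By Lemma~\ref{lem:void}(i),
\begin{equation}
\label{eq:D}
\P(D>2+2\ell)\le2V(\ell)\le Ce^{-c\ell^2}.
\end{equation}
For $|\bk|\le N$, we have $|\bk|\e\le1$, so $X^+_{k^++1}+X^-_{k^-+1}\le D$ on $E_\bk$. Let $|\bk|=N$ and split according to whether $D\le q^{3/5}$. For large $t$, Lemma~\ref{lem:run} and \eqref{eq:D} give
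\[
Z_\bk\le e^{aq^{3/5}}\big((Cq^{-1/10}\theta)^N+e^{1-q}\big)+Ce^{-cq^{6/5}}<\theta^N.
\]
Now let $\bk$ maximize $\theta^{-|\bk|}Z_\bk$ over $|\bk|\le N$. Since $Z_{(0,0)}\ge1$, the maximum is at least $1$. Thus, $|\bk|<N$ and $Z_\bk\ge\theta^N$. Maximality gives the other two inequalities. \qed

\subsection{Proof of Proposition~\ref{pr:pin}}
We work in the model $\wt\F$. By symmetry, it suffices to treat $\sigma^+$. Since $\uh(\sigma^+)\ge\wt h_*$, we must show that $\P^*(\uh(\sigma^+)\ge h_1)\to0$ for each fixed $h_1\in(\wt h_*,\wt b)$. The idea is that a floor above $h_1$ would make the run too easy to extend.

\smallskip
\emph{Step 1: the height is at most $6t$.}
Apply Lemma~\ref{lem:void}(ii) to $\wt\F$ and Lemma~\ref{lem:void}(i) to $\F$, both with $\ell=2\sqrt t$. This gives
\[
\wt m(h_1)\,e^{-2\wt\Q(4t+h_1)}\le V(2\sqrt t)\le2e^{-q}.
\]
Hence $\wt\Q(5t)\ge q/3$ for large $t$. By Lemma~\ref{lem:void}(iii), the event $\mathcal A:=\{\sup_{|u|\le1}\wt M(u)>6t\}$ has probability at most $e^{-q/6}$. The Cauchy--Schwarz inequality and \eqref{eq:D} yield
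\[
\P^*(\mathcal A)\le Z_\bk^{-1}\,\E[e^{2aD}]^{1/2}\,e^{-q/12}\longrightarrow0.
\]
On $E_\bk\setminus\mathcal A$, the height of $\sigma^+$ is at most $6t$.

\smallskip
\emph{Step 2: a high floor favors a short intercept.}
Let $\mathcal S$ be the set of states $\sigma=(\tau,y)$ with $\tau\le6t$ and $\uh(\sigma)\ge h_1$. We claim that
\begin{equation}
\label{eq:hazard}
\P_\sigma(X_1\le\e)\ge c\,\e/t,\qquad\sigma\in\mathcal S.
\end{equation}
Fix $\eta>0$ with $h_1-\eta>\wt h_*$. For $s\ge y$, put $\rho:=s_-$ and $h_s:=h+s_+^2$. Then $h_s\ge h_1$, $\rho^2\le y_-^2\le6t-h_1$, and $h+s^2=h_s+\rho^2$. By \eqref{eq:kernel}, the hazard rate of $S$ at $s$ is at least
\begin{align*}
\int_{-\infty}^{-\rho}2(-\rho-y')\,\wt f(h_s+\rho^2-y'^2)\md y'
&=\int_{-\infty}^{h_s}\Big(1-\frac{\rho}{\sqrt{\rho^2+h_s-h'}}\Big)\wt f(h')\md h'\\
&\ge\wt m(h_1-\eta)\,\frac{\eta}{2(\rho^2+\eta)}\ge\frac ct .
\end{align*}
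Here we used $1-\sqrt{1-x}\ge x/2$ for $x\in[0,1]$. This proves \eqref{eq:hazard}.

\smallskip
\emph{Step 3: extending the run.}
Put $g(\sigma):=\E_\sigma[e^{aX_1}]$. Under $\P_\sigma$, we have $Y<S$, so Lemma~\ref{lem:markov}(iii) gives $g(\sigma_1)\ge g(h+S^2,S)$. For $s\ge y$, the law of $S$ started from $(h+s^2,s)$ is its law under $\P_\sigma$ conditioned on $S>s$. Therefore,
\[
g(h+s^2,s)=e^{-as}\,\E_\sigma[e^{aS}\mid S>s]\ge e^{-a(s-y)}g(\sigma).
\]
Consequently, $\E_\sigma[\one\{X_1\le\e\}g(\sigma_1)]\ge e^{-a\e}g(\sigma)\P_\sigma(X_1\le\e)$. By Lemma~\ref{lem:markov}(ii) and \eqref{eq:hazard},
\begin{align*}
Z_{\bk+(1,0)}&=\E\Big[\one_{E_\bk}\,g(\sigma^-)\,\E_{\sigma^+}\big[\one\{X_1\le\e\}g(\sigma_1)\big]\Big]\\
&\ge\frac{c\e}t\,\E\big[\one_{E_\bk}\one\{\sigma^+\in\mathcal S\}g(\sigma^-)g(\sigma^+)\big]
=\frac{c\e}t\,Z_\bk\,\P^*(\sigma^+\in\mathcal S).
\end{align*}
Proposition~\ref{pr:choice} now gives $\P^*(\sigma^+\in\mathcal S)\le Ct\theta/\e=Cq^{-1/10}\to0$. Together with Step 1, this completes the proof. \qed

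\section{Uniqueness: proof of Theorem~\ref{thm:uniq}}
\label{sec:uniq}

We keep the setting of Section~\ref{sec:runs}. Let $\wt\F$ be as in Proposition~\ref{pr:pin}; the choice $\wt\F=\F$ is allowed. After a translation, $\wt h_*$ equals $0$ or $-\infty$. The first proposition distinguishes these two cases by means of the second intercept after the run.

\begin{proposition}[Detecting a lower endpoint]
\label{pr:detect}
Let $a=0$. Then
\[
\P^*\big(X^+_{k^++2}>1\big)\longrightarrow
\iint\Big(1-\frac y{\sqrt{\tau-\wt h_*}}\Big)\,\wt\P_{(\tau,y)}(X_1>1)\,\wt\pi(\tau,y)\md\tau\md y,
\]
where the fraction is read as $0$ if $\wt h_*=-\infty$.
\end{proposition}

The second proposition extracts the mark measure. If $\wt h_*=0$, let $\wt S_*\ge0$ be a random variable with
\[
\P(\wt S_*>s)=e^{-\wt\Q(s^2)},\qquad s\ge0.
\]
Since $\wt\Q$ grows at least linearly, $\wt\varphi(\zeta):=\E[e^{\zeta\wt S_*}]$ is finite for all complex $\zeta$.

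\begin{proposition}[The intercepts adjacent to the run]
\label{pr:adj}
Let $a>0$ and $\wt h_*=0$. Then, for every $\omega\in\R$,
\[
\E^*\big[e^{i\omega(X^+-X^-)}\big]\longrightarrow|\wt\varphi(a+i\omega)|^2/\wt\varphi(a)^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Assume that $\Xi$ and $\wt\Xi$ have the same law, and translate the measures as above. The left-hand sides in both propositions are then the same for $\F$ and $\wt\F$.

Suppose that $\wt h_*=-\infty$. By Lemma~\ref{lem:markov}(i), the limit in Proposition~\ref{pr:detect}, computed in the model $\wt\F$, is $\P(X_1^+>1)$. Since $\pi$ is even in $y$, the same limit computed in the model $\F$ is
\[
\P(X_1^+>1)+\iint_{y>0}\frac y{\sqrt\tau}\big(\P_{(\tau,-y)}(X_1>1)-\P_{(\tau,y)}(X_1>1)\big)\pi(\tau,y)\md\tau\md y.
\]
The integral is strictly positive by Lemma~\ref{lem:markov}(iii). This contradiction shows that $\wt h_*=0$.

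Define $S_*$ and $\varphi$ from $\F$ in the same way as above. Proposition~\ref{pr:adj} gives
\[
|\varphi(a+i\omega)|^2/\varphi(a)^2=|\wt\varphi(a+i\omega)|^2/\wt\varphi(a)^2,\qquad a>0,\ \omega\in\R.
\]
Differentiating twice at $\omega=0$ yields $(\log\varphi)''=(\log\wt\varphi)''$ on $(0,\infty)$. As both functions equal $1$ at $0$, there is $z\in\R$ with $\wt\varphi(a)=e^{za}\varphi(a)$ for all $a>0$. Hence $\wt S_*$ has the law of $S_*+z$. Both $S_*$ and $\wt S_*$ have essential infimum $0$, so $z=0$. Their tails therefore agree, which means that $\wt\Q=\Q$.

Conversely, $\Q$ determines $f$ and thus the law of $\Xi$. In a fixed dimension, it also determines $\F$, as noted after \eqref{eq:Q}.
\end{proof}

In the next two proofs, we work in the model $\wt\F$ and omit the tildes. By Lemma~\ref{lem:markov}(ii), under $\P^*$ and given $(\sigma^+,\sigma^-)$, the two continuations beyond the run are independent, with laws proportional to $e^{aS}\md\P_{\sigma^\pm}$. By Proposition~\ref{pr:pin}, we only need to study $\P_\sigma$ along sequences of states with $\uh(\sigma)\to h_*$. Along such a sequence, \eqref{eq:Phi} and \eqref{eq:floor} give
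\begin{equation}
\label{eq:small}
h\to h_*,\qquad\Phi(h,y)\to0,\qquad\sup_{s\ge0}\Phi(h,-s)\to0.
\end{equation}

\subsection{Proof of Proposition~\ref{pr:detect}}
On the event $\{S>y_+\}$, substitute $\tau'=h+s^2$ in \eqref{eq:kernel}. The corresponding part of the law of $\sigma_1$ has density
\[
e^{\Phi(h,y)+\Phi(h,-s)-\Q(\tau')}\,(1-y'/s)_+\,f(\tau'-y'^2)\,\one\{\tau'>\uh(\sigma)\},\qquad s=\sqrt{\tau'-h}.
\]
By \eqref{eq:small}, it converges almost everywhere to $(1-y'/\sqrt{\tau'-h_*})\,\pi(\tau',y')$. The positive part can be dropped because $y'^2\le\tau'-h_*$ where $\pi>0$. The limit is a probability density, since $\pi$ is even in $y'$. By Scheff\'e's lemma, the law of $\sigma_1$ converges to it in total variation. Integrating $\P_{\sigma_1}(X_1>1)$ proves the claim. \qed

\subsection{Proof of Proposition~\ref{pr:adj}}
Write $\sigma^\pm=(\tau^\pm,y^\pm)$ and $X^\pm=S^\pm-y^\pm$. Since the marks are nonnegative, every state satisfies $|y+\sqrt\tau|\le2\sqrt{\uh(\sigma)}$. Indeed, $y=-\sqrt{\tau-\uh(\sigma)}$ if $y\le0$, while $y^2\le\tau=\uh(\sigma)$ if $y>0$. Moreover, $|\sqrt{\tau^+}-\sqrt{\tau^-}|\le N\e\to0$ on $E_\bk$, because $\sqrt M$ is $1$-Lipschitz. Thus,
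\[
(X^+-X^-)-(S^+-S^-)\longrightarrow0\qquad\text{in $\P^*$-probability}.
\]
As $\uh(\sigma)\to0$, Lemma~\ref{lem:markov}(ii), \eqref{eq:Phi} and \eqref{eq:small} show that $\P_\sigma(S>s)\to\P(S_*>s)$ for every $s\in\R$. For $s>0$, we also have $\P_\sigma(S>s)\le\exp(2\Q(\uh(\sigma))-\Q(s^2))$. Hence, for $\operatorname{Re}\zeta>0$, dominated convergence gives
\[
\E_\sigma[e^{\zeta S}]=\int_\R\zeta e^{\zeta s}\,\P_\sigma(S>s)\md s\longrightarrow\varphi(\zeta).
\]
Finally,
\[
\E^*\big[e^{i\omega(S^+-S^-)}\mid\sigma^+,\sigma^-\big]
=\frac{\E_{\sigma^+}[e^{(a+i\omega)S}]}{\E_{\sigma^+}[e^{aS}]}\cdot\frac{\E_{\sigma^-}[e^{(a-i\omega)S}]}{\E_{\sigma^-}[e^{aS}]}.
\]
This expression has modulus at most $1$ and converges in $\P^*$-probability to the asserted limit. \qed

\section{Stability: proof of Theorem~\ref{thm:stab}}
\label{sec:stab}

We combine Theorem~\ref{thm:uniq} with a compactness argument. The first ingredient, proved in Appendix~\ref{apx:stab}, is continuity of the forward map. Related convergence results for the full tessellation are given in \cite{GW2}.

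\begin{lemma}[Continuity]
\label{lem:cont}
Let $\F_j$ be admissible. Assume that $\Q_j$ converges pointwise on $(-\infty,b)$ to a finite function $Q$ with $Q(-\infty)=0$ and $Q(b-)=\infty$. Then there is an admissible measure $\F_\infty$ with $\Q_\infty=Q$ on $(-\infty,b)$ such that, along a subsequence, $V_{\F_j}\to V_{\F_\infty}$ on $\cB$ and $\F_j((-\infty,z])\to\F_\infty((-\infty,z])$ for all $z<b$ with $\F_\infty(\{z\})=0$.
\end{lemma}

The second ingredient shows that a degenerating sequence of mark measures is visible on the line.

\begin{lemma}[Compactness]
\label{lem:comp}
Let $\F_j$ be admissible and normalized, and assume that $V_{\F_j}\to V_\F$ on $\cB$ for a regular $\F$. Then a subsequence satisfies the hypotheses of Lemma~\ref{lem:cont} with some $b>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Suppose that $\Q_j\to\Q$. Apply Lemma~\ref{lem:cont} to an arbitrary subsequence. The limit measure has $\Q_\infty=\Q$ and therefore equals $\F$. Hence the avoidance probabilities and the distribution functions converge along the full sequence.

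Conversely, suppose that $V_{\F_j}\to V_\F$. By the two lemmas, every subsequence has a further subsequence whose limit $\F_\infty$ is admissible, normalized, and satisfies $V_{\F_\infty}=V_\F$. Theorem~\ref{thm:uniq} gives $\F_\infty=\F$. In particular, $b=\infty$ and $\Q_j\to\Q$ along this subsequence, and so along the full sequence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
By Helly's theorem, we may assume that $\Q_j$ converges to a nondecreasing $[0,\infty]$-valued function $Q$ at its continuity points. Put $b:=\sup\{t:Q(t)<\infty\}\ge0$. By convexity, the convergence holds everywhere on $(-\infty,b)$, and $\Q_j(t)\to\infty$ for $t>b$. Write $V_j(\ell)$ and $V(\ell)$ for the avoidance probabilities of $[0,\ell]$, where $\ell$ is rational. We have $V(\ell)\to0$ as $\ell\to\infty$ by Lemma~\ref{lem:void}(i), and $V(\ell)\to1$ as $\ell\to0$ because $0\notin\Xi$ almost surely.

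We use two consequences of \eqref{eq:Q}. First,
\begin{equation}
\label{eq:m}
m_j(t)\le\Q_j(t+\eta)/(2\sqrt\eta),\qquad\eta>0.
\end{equation}
Second, the generators with $L(x,\cdot)<t$ somewhere on $[0,\ell]$ have intensity $\Q_j(t)+\ell m_j(t)$. Those with $L(x,\cdot)<t$ on all of $[0,\ell]$ have intensity at least $\Q_j(t)-\ell m_j(t)$.

\smallskip
\emph{The lower end.}
Let $t<0$. If there is exactly one generator of the first kind and it is also of the second kind, then it owns $[0,\ell]$. Thus,
\[
V_j(\ell)\ge\big(\Q_j(t)-\ell m_j(t)\big)\,e^{-1-\ell m_j(t)}.
\]
By \eqref{eq:m}, we have $m_j(t)\le1/(2\sqrt{|t|})$. Letting $j\to\infty$ and then $t\to-\infty$ gives $V(\ell)\ge Q(-\infty)/e$ for every $\ell$. Hence $Q(-\infty)=0$.

\smallskip
\emph{The upper end.}
If $b=\infty$, then $Q$ is convex with $Q(-\infty)=0$ and $Q(0)=1$, so $Q(t)\to\infty$. Suppose that $b<\infty$ and $A:=Q(b-)<\infty$. Fix $\ell$ and put $\eta:=\ell^2/16$. By \eqref{eq:m}, we have $\ell m_j(b-\eta)\le\sqrt8\,\Q_j(b-\eta/2)$. Hence the probability that $M\ge b-\eta$ on $[0,\ell]$ is at least $e^{-4A}-o(1)$. On the other hand, $M(0)$ and $M(\ell)$ are at most $b+\eta$ with probability tending to $1$. When both events occur,
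\[
M(0)+M(\ell)-2M(\ell/2)\le4\eta=\ell^2/4.
\]
If one generator owned $[0,\ell]$, the left-hand side would equal $\ell^2/2$. Therefore, $1-V(\ell)\ge e^{-4A}$ for every $\ell$, which is impossible. Thus, $Q(b-)=\infty$, and $b>0$ because $\Q_j(0)=1$.
\end{proof}

\section{Estimation: proofs of Theorems~\ref{thm:cons} and~\ref{thm:clt}}
\label{sec:est}

The restrictions of the generator process to the strips $[j,j+1)\times\R$ are independent and identically distributed up to translation. The ergodic theorem therefore gives
\begin{equation}
\label{eq:erg}
\operatorname{dist}(\hat V_n,V_\F)\longrightarrow0\qquad\text{almost surely}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By truncating and discretizing $\F$, we find finitely supported measures with rational atoms and masses whose functions $\Q_j$ converge pointwise to $\Q$. By Lemma~\ref{lem:cont}, their avoidance probabilities converge to $V_\F$ along a subsequence, and normalizing does not change these probabilities. Hence the infimum in the definition of $\hat\F_n$ is at most $\operatorname{dist}(V_\F,\hat V_n)$. It follows that
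\[
\operatorname{dist}(V_{\hat\F_n},V_\F)\le2\operatorname{dist}(\hat V_n,V_\F)+1/n.
\]
The claim follows from \eqref{eq:erg} and Theorem~\ref{thm:stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Write $V_\vt:=V_{\F_\vt}$. All measures $\F_\vt$ have the same lower endpoint, which we may take to be $0$. By Theorem~\ref{thm:uniq} and linear independence, the map $\vt\mapsto V_\vt$ is injective on $(0,\infty)^p$.

\smallskip
\emph{Analyticity.}
Fix $B\in\cB$, and distinguish cases according to which of its intervals have the same owner. By the multivariate Mecke formula, $V_\vt(B)$ is a finite sum of integrals
\[
\int_{U}\exp\Big(-\sum_{i=1}^p\vt_iI_i(x_1,\dots,x_r)\Big)\prod_{j=1}^r\Big(\sum_{i=1}^p\vt_if^{(i)}(h_j)\Big)\md x_1\cdots\mathrm dx_r ,
\]
where the set $U$ and the functions $I_i\ge0$ do not depend on $\vt$. For complex $\vt$ in a compact subset of $\{\operatorname{Re}\vt_i>0\text{ for all }i\}$, the modulus of the integrand is bounded by a multiple of the integrand at one fixed real parameter. Hence $V_\vt(B)$ is real-analytic in $\vt$.

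\smallskip
\emph{Full rank.}
Let $r$ be the largest dimension of $\operatorname{span}\{\nabla V_\vt(B):B\in\cB\}$ as $\vt$ varies. Choose $\vt^0$ and $A_1,\dots,A_r\in\cB$ attaining it, and put $G(\vt):=(V_\vt(A_i))_{i\le r}$. Near $\vt^0$, every $\nabla V_\vt(B)$ lies in the span of the $\nabla V_\vt(A_i)$. If $r<p$, then the level set of $G$ through $\vt^0$ contains a nonconstant smooth curve, and $V_\vt$ is constant along it. This contradicts injectivity, so $r=p$. The Jacobian determinant of $G$ is thus analytic and not identically zero. Let $\mathcal N$ be its zero set, which is Lebesgue null.

\smallskip
\emph{The estimator.}
Let $\bar\vt_n$ minimize $\operatorname{dist}(V_\vt,\hat V_n)$ over $\Theta$, with ties broken lexicographically. It is strongly consistent by \eqref{eq:erg}, compactness, continuity and injectivity. Put $\hat G_n:=(\hat V_n(A_i))_{i\le p}$. Let $\hat\vt_n$ be the solution of $G(\vt)=\hat G_n$ in $\Theta$ that is nearest to $\bar\vt_n$, with the same rule for ties, and let $\hat\vt_n:=\bar\vt_n$ if there is no solution. For $\vt\in\operatorname{int}\Theta\setminus\mathcal N$, the inverse function theorem shows that almost surely $\hat\vt_n=G^{-1}(\hat G_n)$ for large $n$, where $G^{-1}$ is the local inverse at $\vt$.

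It remains to prove a central limit theorem for $\hat G_n$. We use the following special case of \cite[Theorem~21.1]{Bil}. The central limit theorem holds for the shifts of a square-integrable function of an i.i.d.\ sequence if its $L^2$-distances to its conditional expectations given the coordinates $-r,\dots,r$ are summable over $r$. The owner of a point $u$ lies within distance $r$ of $u$ unless $M(u)>r^2$, and this has probability at most $e^{-cr^2}$ for $r\ge1$. So the condition holds for every linear combination of the indicators $\one\{\Xi\cap A_i=\es\}$. The boundary terms in $\hat G_n$ are $O(1/n)$. The Cram\'er--Wold device and the delta method complete the proof.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:runs}}
\label{apx:runs}

Along a run, the generator locations increase within an interval of length about $2\sqrt t$. We gain one factor $1/N$ per step from the small spacings, which enter through the weight $s-y'$ in \eqref{eq:kernel}, and a second one from the ordering. An exponential potential captures both gains.

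\begin{proof}[Proof of Lemma~\ref{lem:run}]
Put $R:=\sqrt t$, $K:=\Q'(t)$ and $\delta:=2q^{-4}$. Since $K\le q^{11/10}$, convexity gives $\Q(t-q^{-8})\ge q-1$. Hence $\P(M(0)>t-q^{-8})\le e^{1-q}$.

We now condition on $\sigma_0^+$ and assume that its height satisfies $\tau\le t-q^{-8}$. Put $t_1:=\tau+q^{-8}$ and $\nu:=\nu_{t_1}$, so that $\nu(\R)\le K$. Define the decreasing function
\[
\psi(v):=\exp\big(-\beta v-\gamma\,\nu((-\infty,v+\delta])\big),\qquad\beta:=N/R,\quad\gamma:=N/K.
\]
We first claim that, for every $v\in\R$,
\begin{equation}
\label{eq:pot}
\int\sup_{|v'-w|\le\delta}2(v'-v)_+\,\psi(v')\,\nu(\mathrm dw)\le\Big(\frac2{\beta\gamma}+4\delta K\Big)\psi(v)\le\frac{3RK}{N^2}\,\psi(v).
\end{equation}
If $w\le v+\delta$, then $v'-v\le2\delta$, and the integrand is at most $4\delta\psi(v)$. If $w>v+\delta$, then $v'+\delta\ge w$. Since $xe^{-\beta x}\le1/\beta$, the integrand is then at most
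\[
2\beta^{-1}\psi(v)\exp\big(-\gamma\,\nu((v+\delta,w])\big).
\]
As $\nu$ has no atoms, the integral of the exponential over $w>v+\delta$ is at most $1/\gamma$. This proves the first inequality in \eqref{eq:pot}. The second holds because $4\delta\le R/N^2$ for large $t$.

Let $j<N$, and suppose that $X_1^+,\dots,X_j^+\le\e$. Let $x_j=(v_j,h_j)$ be the current owner, and put $t_u:=L(x_j,u)$ for $u\in[\xi_j,\xi_j+\e]$. Both $\sqrt M$ and $\sqrt{L(x_j,\cdot)}$ are $1$-Lipschitz, so $|\sqrt{t_u}-\sqrt\tau|\le N\e$. Since $R\le Cq^{1/2}$, this gives $|t_u-\tau|\le q^{-8}$ for large $t$. Thus,
\[
0\le t_1-t_u\le2q^{-8},\qquad |u|+\sqrt{t_1-t_u}\le\delta.
\]
Bound the exponential factor in \eqref{eq:kernel} by $1$, and apply \eqref{eq:couple}, the symmetry of $\nu$, and \eqref{eq:pot}. Conditionally on the chain up to step $j$, we obtain
\begin{align*}
\E\big[\psi(v_{j+1})\one\{X^+_{j+1}\le\e\}\,\big|\,x_0,\dots,x_j\big]
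&\le\int_{\xi_j}^{\xi_j+\e}\int2(u-y'-v_j)_+\,\psi(u-y')\,\nu_{t_u}(\mathrm dy')\md u\\
&\le\frac{3\e RK}{N^2}\,\psi(v_j).
\end{align*}

Let $k\le N$. On the event $\{X_1^+,\dots,X_k^+\le\e\}$, all heights up to step $k$ are at most $t$. Hence $|v_0|,|v_k|\le R+1$, and $\psi(v_0)\le e^{5N}\psi(v_k)$. Iterating the last display shows that this event has conditional probability at most $e^{5N}(3\e RK/N^2)^k$.

The same bound holds to the left of $0$, and the two sides are conditionally independent. Finally, since $t$ is good and $t\le Cq$,
\[
\frac{\e RK}{N^2}\le\frac{\e\sqrt t\,q^{-7/10}}t\le Cq^{-1/10}\theta.
\]
Multiplying the bounds for $k^+$ and $k^-$ proves the lemma.
\end{proof}

\section{Proofs for Section~\ref{sec:stab}}
\label{apx:stab}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
For $z<t<b$, we have $\F_j((-\infty,z])\le C\Q_j(t)$, with $C$ depending on $t-z$. Along a subsequence, $\F_j$ therefore converges vaguely on $(-\infty,b)$ to a measure $\F_\infty$, which we extend by zero to $\R$. If $K\ge|t|$ and $h\le-K$, then $t-h\le4(-K/2-h)$. Hence
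\begin{equation}
\label{eq:ui}
\kappa_d\int_{(-\infty,-K]}(t-h)^{d/2}\,\F_j(\mathrm dh)\le2^d\,\Q_j(-K/2).
\end{equation}
The right-hand side vanishes as $j\to\infty$ and then $K\to\infty$. It follows that $\Q_\infty=Q$ on $(-\infty,b)$, so $\F_\infty$ is admissible. It also follows that the distribution functions converge at continuity points below $b$.

Let $u_1,\dots,u_r$ be the endpoints of the intervals of some $B\in\cB$, and fix $t<b$. In the original space $\R^d\times\R$, consider the set
\[
U:=\{x:\ L(x,u_i)<t\text{ for some }i\le r\}.
\]
Its boundary is a null set for $\mathrm dv\,\F_\infty(\mathrm dh)$. By vague convergence and \eqref{eq:ui}, the intensity measures restricted to $U$ are finite for large $j$ and converge weakly. Thus, the Poisson processes restricted to $U$ converge in distribution.

Outside an event of probability at most $re^{-\Q_j(t)}$, the owners of all $u_i$ lie in $U$. In that case, the restricted process decides whether the two endpoints of each interval of $B$ have the same owner. This decision is almost surely a continuous function of the limit process, because ties have probability zero. Consequently,
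\[
\limsup_{j\to\infty}|V_{\F_j}(B)-V_{\F_\infty}(B)|\le2re^{-Q(t)}.
\]
Letting $t\uparrow b$ completes the proof.
\end{proof}

\end{document}
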